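\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rH}{\widetilde H}
\newcommand{\rb}{\widetilde b}
\newcommand{\stir}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}

\title[Components and Betti numbers of tropical prevarieties]
{Asymptotically sharp bounds on the number of connected components
and on the Betti numbers of tropical prevarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the largest number of connected components of a tropical
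prevariety in $\R^n$ defined by $k\ge n$ polynomials of degrees at most
$d$ equals $(1+O(d^{-1/2}))\binom kn\frac{d^n}{k-n+1}$, where the implied
constant depends only on $n$. More generally, for all $n$, $k$ and $i$
we find the maximum of the $i$-th Betti number with the same precision.
The upper bounds are explicit and hold in every degree. They show that
the sum of the Betti numbers is at most $\sum_{r=0}^n(kd)^r/r!$, which
proves a conjecture of Davydow and Grigoriev.
\end{abstract}
\maketitle

\tableofcontents

{\bf AMS classification}: 14T10, 14T15

\section{Introduction}
Consider $k$ tropical polynomials in $n$ variables of degrees at most
$d$, and the prevariety $V\subset\R^n$ of their common zeros. Our purpose
is to find how large the number $c$ of connected components of $V$, and
each rational Betti number $b_i(V)$, can be. Davydow and Grigoriev
\cite{DG} proved that
\begin{equation}\label{dg}
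c\le\binom{k+7n-1}{3n}\cdot\frac{d^{3n}}{k+n+1}
\end{equation}
and conjectured the same bound for the sum of the Betti numbers.
Grigoriev and Vorobjov \cite{GV} bounded this sum, and hence $c$, by
\begin{equation}\label{gv}
(2^{n+1}-1)(kd)^n .
\end{equation}
This is better than (\ref{dg}) for large $d$, but not when $k=n$ is large
compared with $d$. They also asked to close the gap, of about $n^n$,
between (\ref{gv}) and the examples of \cite{DG}.

We prove (Corollary~\ref{components}) that, with $m=\min\{k,n\}$,
\begin{equation}\label{c-general}
c\le 1+\frac1{k-m+1}\sum_{s=1}^m\binom ks(d^s-1).
\end{equation}
If $k\ge n$ and all the coefficients are finite, then only the last
summand is needed:
\begin{equation}\label{c-finite}
c\le 1+\binom kn\cdot\frac{d^n-1}{k-n+1}.
\end{equation}
For such systems the bound $\binom kn\frac{d^n}{k-n+1}$ was known for
isolated points, and the bound $\binom{k+n-1}n\frac{d^n}{k-n+1}$ for all
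components \cite[Sections 6, 7]{DG}.

These inequalities are the case $i=0$ of a bound on every Betti number
(Theorem~\ref{upper}). Our main result (Corollary~\ref{asymptotics}) is
that this bound is asymptotically sharp, including the constant factor,
for all $k\ge1$ and $0\le i\le n-1$. Namely, with $m=\min\{k,n-i\}$,
\begin{equation}\label{sharp}
\max_V b_i(V)=\bigl(1+O(d^{-1/2})\bigr)\,
\stir{i+m}{m}\,(k)_{m-1}\,\frac{d^{\,i+m}}{(i+m)!}.
\end{equation}
Here $\stir rm$ is the number of partitions of an $r$-element set into
$m$ non-empty blocks, $(k)_s=k(k-1)\cdots(k-s+1)$, and the constant in
$O(\cdot)$ depends only on $n$.

For the sum of the Betti numbers we get (Corollary~\ref{total})
\begin{equation}\label{sum}
\sum_i b_i(V)\le 1+\min\Bigl\{1,\frac nk\Bigr\}
\sum_{r=1}^n\frac{(kd)^r}{r!},
\end{equation}
which implies the conjecture of \cite{DG}. By (\ref{sharp}), the largest
value of this sum is asymptotic to $k^{n-1}d^n/n!$ when $n$ is fixed and
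$k,d\to\infty$. This answers the question of \cite{GV}.

For semialgebraic sets, Basu \cite{Basu} used the Mayer--Vietoris sequence
to obtain bounds on $b_i$ in which the exponent of $k$ drops as $i$ grows.
Our argument also rests on this sequence, but we compare $V$ with the
\emph{stable} intersections $Y_S$ of the subsystems $S$. Stable solutions
of subsystems were already counted in \cite{DG}, where the divisor $k-n+1$
comes from basis exchange at a single point; see also \cite{Nisse}. Ren
\cite{Ren} showed that if the stable intersection of the whole system is
non-empty, then it meets every component of $V$.

In Section~\ref{sec-stable} we use the star tables of \cite{DG} to describe
how $Y_S$ changes when one polynomial is added. Section~\ref{sec-reduction}
contains the main new step: $k-m+1$ times the reduced $i$-th Betti number
of $V$ is at most the sum of those of the $Y_S$ (Theorem~\ref{reduction}).
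No transversality is assumed. In Section~\ref{sec-genus} we bound the
homology of $Y_S$ by the geometric genus of a complete intersection. For
$i=0$ this relies on the tropical Bezout theorem, and for $i>0$ on a theorem
of Katz and Stapledon \cite{KS}. The upper bounds are collected in
Section~\ref{sec-upper}, and in Section~\ref{sec-lower} we construct
systems which match them.

\section{Tropical prevarieties and star tables}
Write $[k]=\{1,\dots,k\}$. We abbreviate $R\cup\{a\}$ to $R+a$ and
$R\setminus\{a\}$ to $R-a$.

\begin{definition}
A \emph{tropical system} consists of tropical polynomials
$$f_a(x)=\min_{u\in E_a}\bigl(\alpha_{a,u}+\langle u,x\rangle\bigr),
\qquad a\in[k],$$
where $E_a\subset\Z^n_{\ge0}$ is finite and non-empty and
$\alpha_{a,u}\in\R$. We fix integers $d_a\ge1$ bounding the degrees, that
is, $u_1+\dots+u_n\le d_a$ for $u\in E_a$. The absent monomials are regarded
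as having infinite coefficients. If no monomial of degree at most $d_a$ is
absent, then $f_a$ has \emph{finite coefficients}.
\end{definition}

\begin{definition}
Let $B_a(x)\subset E_a$ be the set of exponents at which the minimum in
$f_a(x)$ is attained. These sets are the rows of the \emph{star table} at
$x$. The \emph{prevariety} $V$ of the system is the set of $x\in\R^n$ at
which every row has at least two elements.
\end{definition}

Let $L_a(x)$ be the linear span of the differences of elements of $B_a(x)$,
and put $L_S(x)=\sum_{a\in S}L_a(x)$. For small $v$ the row $B_a(x+v)$
consists of those $u\in B_a(x)$ which minimize $\langle u,v\rangle$. Hence
\begin{equation}\label{local}
L_a(x+v)\subset L_a(x)\cap v^\perp,\qquad
B_a(x+v)=B_a(x)\ \text{ if }\ v\perp L_a(x).
\end{equation}

\begin{definition}
For $D\subset[k]$ the \emph{$D$-cell} of $x$ is the set of all $x'$ with
$B_a(x')=B_a(x)$ for every $a\in D$.
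\end{definition}

This is a relatively open convex polyhedron with affine hull
$x+L_D(x)^\perp$. Its closure is given by the conditions
$B_a(x')\supset B_a(x)$, $a\in D$.

Homology and cohomology are taken with rational coefficients. We write
$\rH_i$ for reduced homology and $\rb_i$ for its dimension. Thus
$b_i=\rb_i$ for $i>0$, and $b_0\le\rb_0+1$ with equality for non-empty sets.
The closed subsets of $\R^n$ occurring below are finite unions of convex
polyhedra, so excision and the Mayer--Vietoris sequence apply to them.

\section{Stable intersections of subsystems}\label{sec-stable}
\begin{definition}
A set $S\subset[k]$ is \emph{independent at $x$} if $\dim L_T(x)\ge|T|$ for
all $T\subset S$. A minimal dependent set is a \emph{circuit at $x$}. The
\emph{stable intersection} $Y_S$ is the set of points at which $S$ is
independent.
\end{definition}

By Rado's theorem \cite{Rado}, independence means that one can pick two
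exponents in each row $B_a(x)$, $a\in S$, so that the $|S|$ differences are
linearly independent. For $|S|=n$ this is the criterion for a stable
solution from \cite[Section 5]{DG}. For stable intersections in general see
\cite{MS}.

By (\ref{local}) the set $Y_S$ is closed. It is a union of $S$-cells of
dimension at most $n-|S|$. Moreover, $Y_S\subset Y_T$ for $T\subset S$, and
$$Y_\emptyset=\R^n,\qquad V=\bigcap_{a\in[k]}Y_{\{a\}}.$$

\begin{example}
For $f_1=\min(0,x_1)$ and $f_2=\min(0,x_1,x_2)$ the prevariety is the ray
$x_1=0$, $x_2\ge0$, and $Y_{\{1,2\}}$ is its endpoint. At the other points of
the ray $\{1,2\}$ is a circuit. These points form an open subset of the line
$Y_{\{1\}}$.
\end{example}

The openness seen in this example holds in general.

\begin{lemma}\label{circuit}
Let $a\notin R$ and $x\in Y_R\setminus Y_{R+a}$.
\begin{enumerate}
\item The set $R+a$ contains exactly one circuit $D$ at $x$. We have
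$a\in D$, and $L_{D-a}(x)=L_D(x)$ has dimension $|D|-1$.
\item All points of $Y_R$ close enough to $x$ lie in the $D$-cell of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A circuit $D\subset R+a$ contains $a$, since $R$ is independent. By
minimality, $|D|-1\le\dim L_{D-a}(x)\le\dim L_D(x)<|D|$. The function
$\delta(T)=\dim L_T(x)-|T|$ is submodular and is at least $-1$ on subsets of
$R+a$. So for two circuits $D,D'\subset R+a$ we have
$$\delta(D\cap D')\le\delta(D)+\delta(D')-\delta(D\cup D')\le-1.$$
Thus $D\cap D'$ is dependent, and $D=D'$.

(2) Let $x+v\in Y_R$ with $v$ small. The space $L_{D-a}(x+v)$ has dimension
at least $|D|-1$ and lies in $L_D(x)\cap v^\perp$. Therefore
$v\perp L_D(x)$, and by (\ref{local}) the rows indexed by $D$ are the same at
$x$ and at $x+v$.
\end{proof}

\begin{corollary}\label{open}
For $W\subset R$ and $a\notin R$ the set
$(Y_R\cap Y_{W+a})\setminus Y_{R+a}$ is open in $Y_R$.
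\end{corollary}

\begin{proof}
Let $x$ be in this set and let $D\subset R+a$ be the circuit at $x$. Then
$D\not\subset W+a$. By Lemma~\ref{circuit}, $D$ is the only circuit in $R+a$
at every nearby point of $Y_R$. At such a point $R+a$ is dependent and $W+a$
is independent.
\end{proof}

Integrality of the exponents has not been used so far. In particular,
everything above applies to the restrictions of the $f_a$ to an affine
subspace.

\begin{corollary}\label{pieces}
For $a\notin R$ the set $Y_R\setminus Y_{R+a}$ is a finite disjoint union of
\emph{pieces} $Y_R\cap\tau$, each open in $Y_R$. Here $\tau$ is a $D$-cell of
dimension $n-|D|+1$ with $a\in D\subset R+a$, and
$$Y_R\cap\tau=Y'_{R\setminus D}\cap\tau,$$
where $Y'$ denotes stable intersections for the restrictions of the
polynomials to the affine hull of $\tau$. In addition,
$\dim\tau-|R\setminus D|=n-|R|$.
\end{corollary}

\begin{proof}
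Group the points of $Y_R\setminus Y_{R+a}$ by their circuit $D$ and their
$D$-cell $\tau$. By Lemma~\ref{circuit} the groups are the sets
$Y_R\cap\tau$, and they are open in $Y_R$.

Fix a point of $\tau$ and omit it from the notation. Restriction to the
affine hull of $\tau$ replaces $L_T$ by $L'_T=(L_T+L_D)/L_D$. If $R$ is
independent and $T\subset R\setminus D$, then
$$\dim L'_T=\dim L_{T\cup(D-a)}-(|D|-1)\ge|T|.$$
Conversely, assume that $\dim L'_T\ge|T|$ for all $T\subset R\setminus D$.
Since $D-a$ is independent, every $T\subset R$ satisfies
$\dim L_T\ge\dim L_{T\cap D}+\dim L'_{T\setminus D}\ge|T|$.
\end{proof}

\section{Reduction to stable intersections}\label{sec-reduction}
In this section we fix $0\le i\le n-1$ and prove the following inequality.

\begin{theorem}\label{reduction}
For every tropical system, with $m=\min\{k,n-i\}$,
$$(k-m+1)\,\rb_i(V)\le\sum_{S\subset[k],\ 1\le|S|\le m}\rb_i(Y_S).$$
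\end{theorem}

We will go through the polynomials one at a time. Each of them is either
discarded or added to the current stable intersection. A single step uses
the next lemma.

\begin{lemma}\label{mv}
Let $A^+\subset A\subset A^-$ be closed unions of $[k]$-cells, and let
$A\setminus A^+$ be open in $A^-$. Then the kernel of
$\rH_i(A)\to\rH_i(A^-)$ lies in the image of $\rH_i(A^+)$.
\end{lemma}

\begin{proof}
The set $B=A^-\setminus(A\setminus A^+)$ is a closed union of cells with
$A\cup B=A^-$ and $A\cap B=A^+$. So the sequence
$$\rH_i(A^+)\to\rH_i(A)\oplus\rH_i(B)\to\rH_i(A^-)$$
is exact. Apply this to $(z,0)$, where $z$ is in the kernel.
\end{proof}

To gain the factor $k-m+1$ we follow a chain of sets through the induction,
and not just one set.

\begin{definition}
For a finite-dimensional vector space $M$ with a nilpotent operator $\theta$
put $\mu(M)=\dim M/\theta M=\dim\ker\theta$. To a chain
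$A_0\subset\dots\subset A_r$ we attach the graded space
$M=\bigoplus_{l=0}^r\rH_i(A_l)$, where $\theta$ is induced by the inclusions
$A_l\subset A_{l+1}$ and vanishes on the last summand.
\end{definition}

In the language of persistent homology \cite{ZC}, $\mu(M)$ is the number of
bars of the chain. We need only that every $\theta$-invariant subspace
$N\subset M$ satisfies
\begin{equation}\label{mu}
\max\{\mu(N),\mu(M/N)\}\le\mu(M)\le\mu(N)+\mu(M/N).
\end{equation}
The inequality $\mu(N)\le\mu(M)$ is clear from the description by kernels,
and the other two from the description by cokernels.

Let $0\le h\le k$ and $R\subset[h]$. For $0\le l\le|R|$ let $R_l$ be obtained
from $R$ by removing its $l$ largest elements, and put
$$A_l(R,h)=Y_R\cap\bigcap_{h<e\le k}Y_{R_l+e}.$$
These sets increase with $l$. Let $M(R,h)$ be the space attached to this
chain, and write
$$\mu(R,h)=\mu(M(R,h)),\qquad \beta(R,h)=\rb_i(A_0(R,h)).$$
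We also write $y_+=\max\{y,0\}$.

\begin{lemma}\label{step}
Let $h<k$, $R\subset[h]$ and $a=h+1$. For every integer $q\ge0$,
\begin{align*}
q\,\beta(R,h)+\mu(R,h)\le{}& q\,\beta(R+a,a)+\mu(R+a,a)\\
&+(q-1)_+\,\beta(R,a)+\mu(R,a).
\end{align*}
\end{lemma}

\begin{proof}
For $0\le l\le|R|$ put
$$A_l=A_l(R,h),\qquad A_l^-=A_l(R,a),\qquad A_l^+=A_{l+1}(R+a,a),$$
and put $Z=A_0(R+a,a)$. Since $(R+a)_{l+1}=R_l$, we have
$$A_l=A_l^-\cap Y_{R_l+a},\qquad A_l^+=A_l^-\cap Y_{R+a}.$$
Hence $A_l^+\subset A_l\subset A_l^-\subset Y_R$ and $Z\subset A_0^+=A_0$.
Let $\kappa$ be the rank of the map $\rH_i(A_0)\to\rH_i(A_0^-)$, so that
$0\le\kappa\le\beta(R,a)$.

(1) We first show that
\begin{equation}\label{step-beta}
\beta(R,h)\le\beta(R+a,a)+\kappa.
\end{equation}
Let $x\in A_0\setminus Z$. Then $x\notin Y_{R+a+e}$ for some $e>a$, while
$x\in Y_{R+e}\cap Y_{R+a}$. Apply Corollary~\ref{open} to the pair
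$R\subset R+e$ and the index $a$. It shows that all points of $Y_{R+e}$ near
$x$ lie in $Y_{R+a}\setminus Y_{R+a+e}$. As $A_0^-\subset Y_{R+e}$, the set
$A_0\setminus Z$ is open in $A_0^-$. Now Lemma~\ref{mv} for
$Z\subset A_0\subset A_0^-$ gives (\ref{step-beta}).

(2) Next we show that
\begin{equation}\label{step-mu}
\mu(R,h)\le\mu(R+a,a)+\mu(R,a)-\kappa.
\end{equation}
Write $M=M(R,h)$. The inclusions induce graded maps
$$\bigoplus_{l=0}^{|R|}\rH_i(A_l^+)\longrightarrow M\longrightarrow M(R,a)$$
which commute with $\theta$. Let $N$ be the image of the first map and $I$
the image of the second. The source of the first map is an invariant subspace
of $M(R+a,a)$. So (\ref{mu}) gives
$$\mu(N)\le\mu(R+a,a),\qquad \mu(I)\le\mu(R,a).$$
By Corollary~\ref{open} with $W=R_l$, the set $A_l\setminus A_l^+$ is open in
$A_l^-$. By Lemma~\ref{mv}, $N$ contains the kernel of $M\to I$, and so $M/N$
is a quotient of $I$. Since $A_0^+=A_0$, the space $N$ also contains
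$\rH_i(A_0)$. Thus the degree zero part $I_0$ of $I$ maps to zero in $M/N$.
We have $\dim I_0=\kappa$, and $I_0\cap\theta I=0$ because $\theta$ raises the
degree. Consequently
$$\mu(M/N)\le\dim I/(I_0+\theta I)=\mu(I)-\kappa.$$
Together with $\mu(M)\le\mu(N)+\mu(M/N)$ this proves (\ref{step-mu}).

(3) Multiply (\ref{step-beta}) by $q$, add (\ref{step-mu}), and use
$(q-1)\kappa\le(q-1)_+\beta(R,a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
The chain for $(\emptyset,0)$ consists of the single set $V$, so
$\beta(\emptyset,0)=\mu(\emptyset,0)=\rb_i(V)$. All members of the chain for
$(S,k)$ equal $Y_S$, so $\beta(S,k)=\mu(S,k)=\rb_i(Y_S)$. Apply
Lemma~\ref{step} for $h=0,\dots,k-1$ in turn. On the way from
$(\emptyset,0)$ to $(S,k)$ exactly $k-|S|$ indices are discarded. Therefore
$$(q+1)\,\rb_i(V)\le\sum_{S\subset[k]}\bigl(1+(q-k+|S|)_+\bigr)\,\rb_i(Y_S).$$
Take $q=k-m$. For $|S|\le m$ the coefficient on the right is $1$. If
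$|S|>m$, then $|S|>n-i$, so $\dim Y_S<i$ and the term vanishes. The term with
$S=\emptyset$ vanishes as well.
\end{proof}

\section{Estimating the homology of a stable intersection}\label{sec-genus}
We begin with a statement of Lefschetz type. Related results are known for
smooth tropical varieties \cite{AB} and for tropicalizations of generic
complete intersections of ample hypersurfaces \cite{Hacking,HK}. We give a
direct proof of the version we need, in which monomials may be absent.

\begin{lemma}\label{vanishing}
Let $\Omega\subset\R^n$ be an open convex polyhedron, let $\ell$ be an affine
function, possibly constant, and put $\Pi=\Omega\cap\{\ell\le0\}$. Then, even
if real exponents are allowed, the cohomology with compact supports
$H^q_c(Y_S\cap\Pi)$ vanishes for $q<n-|S|$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, for all $n$ at once. The set $\Pi$ is empty, or
homeomorphic to $\R^n$, or homeomorphic to a closed half-space. This settles
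the case $S=\emptyset$. For $S=R+a$ consider the exact sequence
$$H^q_c(Y_R\cap\Pi)\to H^q_c(Y_S\cap\Pi)\to
H^{q+1}_c\bigl((Y_R\setminus Y_S)\cap\Pi\bigr).$$
By Corollary~\ref{pieces} the last group is the direct sum of the groups
$H_c^{q+1}(Y'_{R\setminus D}\cap\tau\cap\Pi)$. The induction hypothesis in the
affine hull of $\tau$ shows that they vanish for $q+1<n-|R|$, that is, for
$q<n-|S|$. In this range the first group also vanishes by induction.
\end{proof}

\begin{lemma}\label{lefschetz}
Let $a\notin R$ and let $f_a$ have finite coefficients. Then the map
$\rH_i(Y_{R+a})\to\rH_i(Y_R)$ is surjective for $i<n-|R|$ and injective for
$i<n-|R|-1$.
\end{lemma}

\begin{proof}
It suffices to prove that $H^q(Y_R,Y_{R+a})=0$ for $q<n-|R|$. Triangulate
$Y_R$ compatibly with the cells. The pieces in Corollary~\ref{pieces} are open
and disjoint, so the relative chain complex is the direct sum of the chain
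complexes of the pairs
$$\bigl(Y_R\cap\overline\tau,\ Y_R\cap(\overline\tau\setminus\tau)\bigr).$$
One monomial of $f_a$ is minimal on the whole of $\overline\tau$, and the
exponents of $f_a$ affinely span $\R^n$. Hence $\overline\tau$ contains no
line, and some linear function $\ell$ has compact sublevel sets on
$\overline\tau$.

Both members of the pair are finite unions of closed convex polyhedra. For
large $\rho$, every non-empty intersection of these polyhedra meets
$\{\ell\le\rho\}$. By the nerve theorem, cutting the pair with this half-space
does not change its cohomology. The cut pair is compact, so its cohomology is
$H^*_c(Y_R\cap\tau\cap\{\ell\le\rho\})$. This vanishes in degrees below $n-|R|$
by Corollary~\ref{pieces} and Lemma~\ref{vanishing}.
\end{proof}

\begin{definition}
For a non-empty $S\subset[k]$ with $|S|=s$ and for $i\ge0$ put
$$g_i(S)=\sum_{\emptyset\ne T\subset S}(-1)^{s-|T|}
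\binom{\sum_{a\in T}d_a-1}{i+s}.$$
\end{definition}

For $i>0$, by adjunction and the Koszul resolution, this is the geometric
genus $h^{i,0}$ of a smooth complete intersection in $\PP^{i+s}$ of
hypersurfaces of degrees $d_a$, $a\in S$. Writing $[z^r]$ for the coefficient
of $z^r$, we have
\begin{equation}\label{series}
g_i(S)+(-1)^i=[z^{i+s}]\ \frac1{1+z}\prod_{a\in S}\bigl((1+z)^{d_a}-1\bigr).
\end{equation}
It follows that $g_0(S)=\prod_{a\in S}d_a-1$, and that $g_i(S)$ does not change
when a polynomial of degree $1$ is added to $S$. For $i>0$ it also follows that
$g_i(S)+g_{i-1}(S)$ is the coefficient of $z^{i+s}$ in the product alone. All
$g_i(S)$ are non-negative. So if $d_a\le d$ for all $a$, then for every $i\ge0$
\begin{equation}\label{stirling}
g_i(S)\le[z^{i+s}]\bigl(\exp(dz)-1\bigr)^s
=s!\stir{i+s}{s}\frac{d^{\,i+s}}{(i+s)!}.
\end{equation}

We will use the following known result.

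\begin{theorem}[{\cite[Sections 3, 4]{HK}, \cite[Corollary 5.3]{KS}}]\label{ks}
Let $X$ be a subvariety of a torus over the field of germs of meromorphic
functions of $t$ at $0$, and let all its initial degenerations
$\operatorname{in}_wX$ be smooth. After a root of $t$ is adjoined, there is a
rational polyhedral subdivision $\Sigma$ of the tropicalization of $X$ with the
following properties.
\begin{enumerate}
\item The closure of $X$ in the toric scheme of $\Sigma$ has a smooth proper
general fibre $X_{\rm gen}$ and a special fibre with simple normal crossings.
\item For $\sigma\in\Sigma$, its intersection $X_\sigma$ with the orbit closure
of $\sigma$ is smooth. For rational $w$ in the relative interior of $\sigma$,
the quotient of $\operatorname{in}_wX$ by the subtorus corresponding to
$\sigma$ is a dense open subset of $X_\sigma$.
\item Let $\Gamma$ be the complex having one copy of $\sigma$ for each
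irreducible component of $X_\sigma$, the copies being glued according to the
inclusions of components. Then $b_i(\Gamma)\le h^{i,0}(X_{\rm gen})$ for all
$i$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{genus}
Let $|S|=s\ge1$ and $0\le i\le n-s$. Then $\rb_i(Y_S)\le g_i(S)$. If $i<n-s$
and the $f_a$, $a\in S$, have finite coefficients, then $\rb_i(Y_S)=0$.
\end{theorem}

\begin{proof}
Under the assumptions of the second statement, Lemma~\ref{lefschetz} applied
$s$ times embeds $\rH_i(Y_S)$ in $\rH_i(\R^n)=0$. We prove the first statement
in four steps.

(1) \emph{We may assume that $i=n-s$ and that the coefficients are finite.}
Add to $S$ any $n-s-i$ polynomials of degree $1$ with finite coefficients. By
Lemma~\ref{lefschetz} this does not decrease $\rb_i(Y_S)$, and it preserves
$g_i(S)$. So let $i=n-s$. Choose a cube $Q$ for which
$\rH_i(Y_S\cap Q)\to\rH_i(Y_S)$ is onto. Insert the absent monomials with
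coefficients so large that the star tables on $Q$ do not change. The new
stable intersection $Y^*$ satisfies $Y^*\cap Q=Y_S\cap Q$ and $\dim Y^*\le i$.
Hence $\rH_i(Y_S\cap Q)$ embeds in $\rH_i(Y^*)$, and
$\rb_i(Y_S)\le\rb_i(Y^*)$.

If $i=0$, then $Y_S$ is now the set of stable solutions of a square system. By
the tropical Bezout theorem \cite{RST} it has at most $\prod_{a\in S}d_a$
points, as required. From now on $i>0$.

(2) \emph{We may assume that the coefficients are integers.} The pairs
$(\alpha,x)$ with a prescribed star table are described by rational linear
equations and inequalities, and so is their projection to the space of
coefficients. Hence there is a rational $\alpha$ for which exactly the same
star tables occur as for the given one. The list of these tables determines the
nerve of the covering of $Y_S$ by the closures of its cells, and thus the
homotopy type of $Y_S$. It remains to rescale.

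(3) \emph{A generic lift.} Choose complex numbers $\gamma_{a,u}$ algebraically
independent over $\Q$, and let $K$ be the field they generate. Define $X$ in the
$n$-dimensional torus by
$$\sum_{u\in E_a}\gamma_{a,u}\,t^{\alpha_{a,u}}z^u=0,\qquad a\in S,$$
and for $w\in\Q^n$ define $X^w$ in the torus by the initial forms
$$\sum_{u\in B_a(w)}\gamma_{a,u}\,z^u=0,\qquad a\in S.$$
If the $\gamma_{a,u}$ are treated as variables, the latter equations define a
vector bundle over the torus, which is smooth and irreducible. The scheme $X^w$
is the generic fibre of the projection of this bundle to the space of
coefficients. So $X^w$ is either empty, or smooth of dimension $i$ and
irreducible over $K$.

By Bernstein's theorem \cite{Bernstein}, applied after adding $i$ generic
equations of degree $1$, $X^w$ is non-empty exactly when the convex hulls of the
$B_a(w)$ together with $i$ standard simplices have positive mixed volume. By
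the usual positivity criterion for mixed volumes, this means $w\in Y_S$. Since
$X^w$ has codimension $s$ when non-empty, the initial forms are a regular
sequence along it, and $\operatorname{in}_wX=X^w$. Thus $X$ has tropicalization
$Y_S$, and Theorem~\ref{ks} applies.

For $t=1$, and therefore for general $t$, the homogenized equations of $X$
define a smooth complete intersection in $\PP^n$. It is irreducible because
$i>0$, and so it is birational to $X_{\rm gen}$. The geometric genus is a
birational invariant. Hence $b_i(\Gamma)\le g_i(S)$.

(4) \emph{From $\Gamma$ to $Y_S$.} The varieties $X_\sigma$ and their
inclusions are defined over $K$. So $\operatorname{Aut}(\C/K)$ permutes their
components and acts on $\Gamma$ through a finite group $G$, which preserves the
projection $\Gamma\to Y_S$. By step (3) and Theorem~\ref{ks}(2), each
$X_\sigma$ is irreducible over $K$. Thus $G$ is transitive on the copies of
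each $\sigma$, and $\Gamma/G=Y_S$. The quotient map by a finite group is
surjective in rational homology, whence $b_i(Y_S)\le b_i(\Gamma)\le g_i(S)$.
\end{proof}

\section{Tropical Bezout inequality for Betti numbers}\label{sec-upper}
Substituting Theorem~\ref{genus} into Theorem~\ref{reduction}, we obtain:

\begin{theorem}\label{upper}
Let $V\subset\R^n$ be given by $k$ tropical polynomials of degrees at most
$d_1,\dots,d_k$, with infinite coefficients allowed. Let $0\le i\le n-1$ and
$m=\min\{k,n-i\}$. Then
$$\rb_i(V)\le\frac1{k-m+1}\sum_{S\subset[k],\ 1\le|S|\le m}g_i(S).$$
If all the coefficients are finite, the sum may be restricted to $|S|=n-i$.
\end{theorem}

From now on all $d_a\le d$. Since $g_0(S)\le d^{|S|}-1$, the case $i=0$ gives:

\begin{corollary}\label{components}
The number of connected components of $V$ satisfies (\ref{c-general}). If
$k\ge n$ and all the coefficients are finite, it satisfies (\ref{c-finite}).
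\end{corollary}

\begin{corollary}\label{total}
The sum of the Betti numbers of $V$ satisfies (\ref{sum}). In particular, it
does not exceed the right-hand side of (\ref{dg}). If all the coefficients are
finite, it is at most $1+(k+1)^{n-1}d^n/n!$.
\end{corollary}

\begin{proof}
We have $b_i(V)=0$ for $i\ge n$, since $\dim V<n$. For $i<n$,
Theorem~\ref{upper} and (\ref{stirling}) give
\begin{equation}\label{explicit}
\rb_i(V)\le\frac1{k-m+1}\sum_{s=1}^m\stir{i+s}s(k)_s\frac{d^{\,i+s}}{(i+s)!}.
\end{equation}
Here $1/(k-m+1)\le m/k\le\min\{1,n/k\}$. Sum over $i$, collect the terms with
$i+s=r$, and use the identity $\sum_s\stir rs(k)_s=k^r$. This yields
(\ref{sum}).

For finite coefficients only the terms with $s=m=n-i$ remain. Since
$(k)_s/(k-s+1)=(k+1)_s/(k+1)$, the same identity bounds their sum by
$(k+1)^{n-1}d^n/n!$.

It remains to compare (\ref{sum}) with (\ref{dg}). The right-hand side of
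(\ref{sum}) is at most
$d^n\sum_{r=0}^n\binom{k+r-1}r=d^n\binom{k+n}n$. On the other hand,
\begin{align*}
\frac1{k+n+1}\binom{k+7n-1}{3n}
&=\binom{k+5n-1}n\frac{k+5n}{k+n+1}\cdot\frac1{n+1}
\prod_{r=2}^{2n}\frac{k+5n+r-1}{n+r}\\
&\ge\binom{k+n}n\frac{2^{2n-1}}{n+1}\ \ge\ \binom{k+n}n.\qedhere
\end{align*}
\end{proof}

\section{Lower bounds on Betti numbers}\label{sec-lower}
As in \cite[Section 8]{DG}, we make most of the hypersurfaces coincide locally,
while a few others cross them. To reach the sharp constant, the choice of these
few must vary from place to place at a negligible cost in degree. We achieve
this by using very different scales for different coordinates, as in floor
decompositions \cite{BM}. Then we glue copies of the resulting system in the
manner of Viro's patchworking \cite{Viro}.

Fix $1\le j\le\min\{k,n\}$ and an integer $N\ge2$. Put $Q=[0,N+1]^n$ and
$p(y)=\sum_{\nu=1}^N\min(y,\nu)$. Thus $p$ is a tropical polynomial of degree $N$
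with zeros $1,\dots,N$.

\begin{definition}
A translate $\xi+Q$ is a \emph{grid box} of a system $f_1,\dots,f_k$ if there
are a partition of $[n]$ into non-empty blocks $I_1,\dots,I_j$ and a surjection
$\phi:[k]\to[j]$ such that, for each $a$, the function
$f_a(\xi+y)-\sum_{l\in I_{\phi(a)}}p(y_l)$ is affine in $y\in Q$.
\end{definition}

\begin{lemma}\label{boxes}
If a system has $P$ disjoint grid boxes, then $\rb_{n-j}(V)\ge P(N-1)^n$.
\end{lemma}

\begin{proof}
The zeros of $f_a$ are the points near which $f_a$ is not affine. So in the
interior of a grid box, $V$ is a translate of $G_1\times\dots\times G_j$, where
$G_s$ consists of the points of $(0,N+1)^{I_s}$ having an integer coordinate.
The boundaries of the $(N-1)^{|I_s|}$ unit lattice cubes in $[1,N]^{I_s}$ are
linearly independent reduced cycles in $G_s$. Their products, taken in all the
boxes, are $P(N-1)^n$ linearly independent reduced $(n-j)$-cycles in a suitable
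triangulation of $V$. They are supported in an open set in which $V$ has
dimension $n-j$. No simplex of larger dimension meets this set, so no
non-trivial combination of these cycles is a boundary.
\end{proof}

\begin{lemma}\label{model}
There is a system $h_1,\dots,h_k$, of degree at most $N+3$ in each variable,
with $\stir nj(k)_{j-1}$ disjoint grid boxes.
\end{lemma}

\begin{proof}
(1) \emph{Words and states.} The boxes will be indexed by words in the alphabet
$[k+j]$. Given a word, list in order its letters not exceeding $k$, stopping
after $j-1$ of them. Let $c_1,\dots,c_r$ be this list, so $0\le r\le j-1$. For
$a\in[k]$, the \emph{$a$-state} of the word is the pair $\sigma=(r,s)$, where
$s$ is the least index with $c_s=a$, and $s=0$ if there is none. Put
$$\pi_a(r,s)=\begin{cases}
k+s&\text{if } s>0,\\
a&\text{if } s=0,\ r<j-1,\\
k+j&\text{if } s=0,\ r=j-1.
\end{cases}$$
Divide the letters $\nu$ into four ranges, numbered $\epsilon=0,1,2,3$:
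$$\nu<a,\qquad \nu=a,\qquad a<\nu\le k,\qquad \nu>k.$$
Appending a letter from range $\epsilon$ turns $\sigma$ into a state
$\sigma^\epsilon$ that depends only on $\sigma$ and $\epsilon$. Explicitly,
$\sigma^\epsilon=\sigma$ if $r=j-1$ or $\epsilon=3$. In the remaining cases
$\sigma^\epsilon=(r+1,r+1)$ if $s=0$ and $\epsilon=1$, and
$\sigma^\epsilon=(r+1,s)$ otherwise.

(2) \emph{The polynomials.} Let
$(\eta_1,\eta_2,\eta_3)=(a-\frac13,\,a+\frac13,\,k+\frac23)$ and
$$\lambda_{a,\epsilon}(y)=\sum_{\epsilon<e\le3}(y-\eta_e).$$
This affine function has slope $3-\epsilon$. At a letter $\nu$ from range
$\epsilon$ it is smaller than each of the other three by at least $\frac13$.
Put $h_{a,n+1,\sigma}=0$, and for $l=n,\dots,1$ define tropical polynomials in
$x_l,\dots,x_n$ by
$$h_{a,l,\sigma}=p\bigl(x_l-M_l\pi_a(\sigma)\bigr)+
\min_{0\le\epsilon\le3}\Bigl(M_l\,\lambda_{a,\epsilon}(x_l/M_l)
+h_{a,l+1,\sigma^\epsilon}\Bigr).$$
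The constant $M_l>N+1$ is chosen after $M_{l+1},\dots,M_n$, as follows. Suppose
that $x_{l'}\in M_{l'}\omega_{l'}+[0,N+1]$ for all $l'\ge l$, where the
$\omega_{l'}$ are letters. We require that, for all $a$ and $\sigma$, the minimum
is then attained at the range $\epsilon$ containing $\omega_l$. This holds for
large $M_l$. Indeed, the first summand under the minimum favours that range by
at least $M_l/3-3(N+1)$, while the second is bounded on these points
independently of $M_l$.

Put $h_a=h_{a,1,(0,0)}$. Its degree in each variable is at most $N+3$. For a word
$\omega$ of length $n$ put $\xi_\omega=(M_1\omega_1,\dots,M_n\omega_n)$. The boxes
$\xi_\omega+Q$ are disjoint. Let $\sigma_l$ be the $a$-state of
$\omega_1\dots\omega_{l-1}$. Up to an affine function of $y\in Q$,
$$h_a(\xi_\omega+y)=\sum_{l=1}^np\bigl(y_l+M_l(\omega_l-\pi_a(\sigma_l))\bigr).$$
The $l$-th summand is $p(y_l)$ if $\pi_a(\sigma_l)=\omega_l$. Otherwise it is
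affine on $Q$, since $M_l>N+1$.

(3) \emph{The grid boxes.} Take a partition $I_1,\dots,I_j$ of $[n]$, numbered so
that $\min I_1<\dots<\min I_j$, and distinct $c_1,\dots,c_{j-1}\in[k]$. Define
$$\omega_l=\begin{cases}
c_s&\text{if } l=\min I_s \text{ and } s<j,\\
k+s&\text{for all other } l\in I_s,\ 1\le s\le j.
\end{cases}$$
This gives $\stir nj(k)_{j-1}$ different words. Let us see when
$\pi_a(\sigma_l)=\omega_l$. If $l=\min I_s$ with $s<j$, then $\sigma_l$ has
$r=s-1<j-1$, and equality holds only for $a=c_s$. For the other $l\in I_s$ with
$s<j$ we have $r\ge s$, and again it holds only for $a=c_s$. For $l\in I_j$ we
have $r=j-1$, and it holds exactly for $a\notin\{c_1,\dots,c_{j-1}\}$. Such $a$
exist, because $k\ge j$. So $\xi_\omega+Q$ is a grid box, with $\phi(c_s)=s$ and
$\phi(a)=j$ for the remaining $a$.
\end{proof}

\begin{theorem}\label{lower}
Let $1\le j\le\min\{k,n\}$, $N\ge2$ and $d\ge n(N+4)$. There is a system of $k$
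tropical polynomials of degree $d$ in $n$ variables, with finite coefficients,
such that
$$\rb_{n-j}(V)\ge\stir nj(k)_{j-1}\,(N-1)^n\binom{\lfloor d/(N+4)\rfloor}{n}.$$
\end{theorem}

\begin{proof}
Put $L=N+4$. Let $W$ be the set of $w\in\Z^n_{\ge0}$ with
$\sum_lw_l\le\lfloor d/L\rfloor-n$, so that $|W|=\binom{\lfloor d/L\rfloor}n$.
Take the system of Lemma~\ref{model}, and choose $M$ so large that the grid boxes
constructed there lie in the cube $\|y\|_\infty\le M/L$. Define
$f_a=\min_{w\in W}F_{a,w}$, where
$$F_{a,w}(x)=h_a(x+2Mw)+L\langle w,x\rangle
+M\Bigl(L\|w\|_2^2-(L-1)\sum_lw_l\Bigr).$$
The degree of $f_a$ is at most $n(L-1)+L(\lfloor d/L\rfloor-n)\le d$.

Let $v,w\in W$, $\delta=w-v$ and $x=y-2Mv$. Then
\begin{align*}
F_{a,w}(x)-F_{a,v}(x)={}&h_a(y+2M\delta)-h_a(y)+L\langle\delta,y\rangle\\
&+M\Bigl(L\|\delta\|_2^2-(L-1)\sum_l\delta_l\Bigr).
\end{align*}
The exponents of $h_a$ lie in $[0,L-1]^n$, so
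$$h_a(y+2M\delta)-h_a(y)\ge2M(L-1)\sum_l\min(0,\delta_l).$$
As $\delta$ is an integer vector, $\|\delta\|_2^2\ge\|\delta\|_1$. Therefore
\begin{align*}
F_{a,w}(x)-F_{a,v}(x)
&\ge M\bigl(L\|\delta\|_2^2-(L-1)\|\delta\|_1\bigr)+L\langle\delta,y\rangle\\
&\ge\|\delta\|_1\bigl(M-L\|y\|_\infty\bigr).
\end{align*}
Thus for $\|y\|_\infty\le M/L$ the function $f_a(y-2Mv)$ differs from $h_a(y)$ by
an affine function. The corresponding cubes with centres $-2Mv$, $v\in W$, are
disjoint. So the system $f_1,\dots,f_k$ has $|W|\stir nj(k)_{j-1}$ disjoint grid
boxes. They persist when the absent monomials of degree at most $d$ are inserted
with large coefficients. Now apply Lemma~\ref{boxes}.
\end{proof}

\begin{corollary}\label{asymptotics}
For all $k\ge1$ and $0\le i\le n-1$, the maximum of $b_i(V)$ over the prevarieties
in $\R^n$ given by $k$ polynomials of degrees at most $d$ satisfies
(\ref{sharp}), with the implied constant depending only on $n$. In particular,
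for $k\ge n$ the largest number of connected components is
$$\bigl(1+O(d^{-1/2})\bigr)\binom kn\frac{d^n}{k-n+1},$$
and for $k\le n$ it is $(1+O(d^{-1/2}))\,d^k$.
\end{corollary}

\begin{proof}
The term $s=m$ of (\ref{explicit}) is the main term of (\ref{sharp}). For $s<m$ we
have $(k)_s\le(k)_{m-1}$. So the other terms, as well as the difference
$b_i-\rb_i$, are $O((k)_{m-1}d^{\,i+m-1})$.

For the lower bound we may assume that $d$ is large in terms of $n$. Apply
Theorem~\ref{lower} in $i+m$ variables with $j=m$ and $N=\lfloor\sqrt d\rfloor$,
and note that
$$(N-1)^{i+m}\binom{\lfloor d/(N+4)\rfloor}{i+m}
=\bigl(1+O(d^{-1/2})\bigr)\frac{d^{\,i+m}}{(i+m)!}.$$
Regarding this system as one in $n$ variables multiplies its prevariety by
$\R^{n-i-m}$, which does not change the homology.
\end{proof}

\begin{remark}
For $j=n$ the solutions inside the grid boxes are isolated points. Hence the
Bezout inequality for isolated solutions in \cite[Section 7]{DG} is
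asymptotically sharp as well. We do not know whether the error term in
(\ref{sharp}) can be reduced to $O(1/d)$. The maxima of different Betti numbers
are approached by different systems, so (\ref{sharp}) does not determine the
best constant for their sum when $k$ is fixed.
\end{remark}

\begin{thebibliography}{99}
\bibitem{DG} A.~Davydow, D.~Grigoriev, Bounds on the number of connected
components for tropical prevarieties, \emph{Discrete Comput. Geom.} 57 (2017),
470--493; arXiv:1511.06609.

\bibitem{GV} D.~Grigoriev, N.~Vorobjov, Upper bounds on Betti numbers of tropical
prevarieties, \emph{Arnold Math. J.} 4 (2018), 127--136; arXiv:1709.08594.

\bibitem{Basu} S.~Basu, Different bounds on the different Betti numbers of
semi-algebraic sets, \emph{Discrete Comput. Geom.} 30 (2003), 65--85.

\bibitem{Nisse} M.~Nisse, Tropical degrees and stable intersections,
arXiv:2605.24966.

\bibitem{Ren} Y.~Ren, On intersections and stable intersections of tropical
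hypersurfaces, arXiv:2302.12335.

\bibitem{KS} E.~Katz, A.~Stapledon, Tropical geometry and the motivic nearby
fiber, \emph{Compos. Math.} 148 (2012), 269--294; arXiv:1007.0511.

\bibitem{Rado} R.~Rado, A theorem on independence relations, \emph{Quart. J.
Math. Oxford} 13 (1942), 83--89.

\bibitem{MS} D.~Maclagan, B.~Sturmfels, \emph{Introduction to Tropical Geometry},
Graduate Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem{AB} K.~Adiprasito, A.~Bj\"orner, Morse theory and Lefschetz properties on
smooth tropical varieties, arXiv:1401.7301.

\bibitem{Hacking} P.~Hacking, The homology of tropical varieties, \emph{Collect.
Math.} 59 (2008), 263--273.

\bibitem{HK} D.~Helm, E.~Katz, Monodromy filtrations and the topology of tropical
varieties, \emph{Canad. J. Math.} 64 (2012), 845--868; arXiv:0804.3651.

\bibitem{RST} J.~Richter-Gebert, B.~Sturmfels, T.~Theobald, First steps in tropical
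geometry, \emph{Contemp. Math.} 377 (2005), 289--317.

\bibitem{Bernstein} D.~N.~Bernstein, The number of roots of a system of equations,
\emph{Funct. Anal. Appl.} 9 (1975), 183--185.

\bibitem{ZC} A.~Zomorodian, G.~Carlsson, Computing persistent homology,
\emph{Discrete Comput. Geom.} 33 (2005), 249--274.

\bibitem{BM} E.~Brugall\'e, G.~Mikhalkin, Enumeration of curves via floor diagrams,
\emph{C. R. Math. Acad. Sci. Paris} 345 (2007), 329--334.

\bibitem{Viro} O.~Viro, Gluing of plane real algebraic curves and constructions of
curves of degrees 6 and 7, in \emph{Topology (Leningrad, 1982)}, Lecture Notes in
Math. 1060, Springer, 1984, 187--200.
\end{thebibliography}

\end{document}
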